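\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Centr}{\operatorname{Centr}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
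\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sfactor}{\mathscr{S}_{\text{\rm factor}}}
\newcommand{\Seqrel}{\mathscr{S}_{\text{\rm eqrel}}}
\newcommand{\Scentr}{\mathscr{S}_{\text{\rm centr}}}

\begin{document}
\begin{center}
{\LARGE\bf A short proof of the Popa--Vaes theorem on\\[0.5ex]
fundamental groups of free product actions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $G=\Gamma^{*\infty}*\Sigma$, with $\Gamma$ non-trivial and $\Sigma$ infinite amenable. Popa and Vaes realized a large class of subgroups of $\R_+$ as fundamental groups of II$_1$ factors and equivalence relations coming from free ergodic actions of $G$. They also found such a factor with fundamental group $\R_+$ whose infinite amplification has no trace scaling flow. We give a short proof of both statements, based on an elementary inequality for measures on the torus and on random automorphisms of the binary tree. The obstruction to a flow is algebraic, so that discontinuous trace scaling actions are excluded as well.
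\end{abstract}

\section{Introduction}

Murray and von Neumann asked which subgroups of $\R_+$ occur as the \emph{fundamental group} $\cF(M)$ of a II$_1$ factor $M$ (\cite{MvN}). Connes proved that property (T) forces $\cF(M)$ to be countable (\cite{Co}), and Popa found the first factors with $\cF(M)=\{1\}$ (\cite{P1}). The first separable examples where $\cF(M)$ is uncountable and different from $\R_+$ were obtained by Popa and Vaes in \cite{PV1}, from actions of the free group $\F_\infty$.

For a countable group $G$, let $\Sfactor(G)$ and $\Seqrel(G)$ collect the fundamental groups of the factors $\rL^\infty(X)\rtimes G$, respectively of the orbit equivalence relations $\cR(G\actson X)$, as $G\actson X$ runs over the free ergodic probability measure preserving (p.m.p.) actions. If $\Lambda\actson(Y,\eta)$ is ergodic and preserves the $\sigma$-finite measure $\eta$, write $\Centr_\Lambda(Y)$ for the group of non-singular automorphisms commuting with $\Lambda$. Each of these multiplies $\eta$ by a constant, its \emph{module}. Let $\Scentr$ consist of the groups $\module(\Centr_\Lambda(Y))$ coming from free actions of amenable groups $\Lambda$. This class includes all countable subgroups of $\R_+$, and groups of every Hausdorff dimension between $0$ and $1$ (\cite{AN,PV1}).

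Our aim is to give a simpler proof of the main result of \cite{PV2}.

\begin{theorem}[{Popa--Vaes, \cite[Theorem 1.1]{PV2}}]\label{thm.main}
Suppose that $G=\Gamma^{*\infty}*\Sigma$, where $\Gamma\neq\{e\}$ is countable and $\Sigma$ is countably infinite and amenable.
\begin{enumerate}
\item We have $\Scentr\subset\Sfactor(G)\cap\Seqrel(G)$.
\item For some free ergodic p.m.p.\ action of $G$, the crossed product $M$ satisfies $\cF(M)=\R_+$, although $\R_+$ has no trace scaling action on $M\ovt\B(\ell^2(\N))$.
\end{enumerate}
\end{theorem}

The argument in \cite{PV2} excludes continuous actions in (2). For our example, the module map $\Out(M\ovt\B(\ell^2(\N)))\to\R_+$ does not even split as a morphism of abstract groups.

We keep the framework of \cite{PV1,PV2}. One lets $\Gamma^{*\infty}*\Lambda$ act on a product $X\times Y$, shows that all outer symmetries come from $\Centr_\Lambda(Y)$, and cuts down to a set of finite measure. We also keep their principle that rigidity leaves only countably many candidate symmetries, which a new generator in general position can destroy. The three main steps are simplified as follows.

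\emph{Symmetries of the equivalence relation.} The known proof starts from a rigid action provided by \cite{G2} and extends it inductively, using the Baire category lemma of \cite{To,IPP}. The resulting action is not yet the desired one. A second rigidity argument, over an uncountable almost disjoint family of subsets of $\N$, selects a subgroup acting without symmetries (\cite[Theorem 4.1]{PV1}). A further argument passes from $X$ to $X\times Y$ (\cite[Lemma 5.1]{PV1}). We use a single induction instead. Its candidates are maps from a fixed part of $X\times Y$ to $X$ that are only \emph{approximately} equivariant. Every symmetry of the final relation is then already visible at a finite stage, and both subsequent arguments disappear. General position comes from Fubini's theorem, applied to a random automorphism of the binary tree. Following a word through random elements one letter at a time is a method from the study of random subgroups; see Ab\'ert \cite{Ab} and Ab\'ert--Vir\'ag \cite{AV}.

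\emph{Symmetries of the factor.} To control the Cartan subalgebra, \cite{PV2} invokes the deformation/rigidity theorem for amalgamated free products, \cite[Theorem 5.1]{IPP}. One could now also quote the deeper uniqueness theorem of \cite{I2}. We need neither. The conditional expectations onto the partial free products suffice, together with a short malnormality estimate of the kind used in \cite[Section 3]{P2} and \cite[Theorem 1.1]{IPP}.

\emph{Absence of a flow.} In \cite{PV2} this rests on the computation of the invariance groups of certain singular measures on $\R$ (\cite{AN}) and on the identification of a quotient of the automorphism group as a Polish group. We write down an action whose centralizer visibly has no non-trivial divisible subgroup.

Apart from classical facts, the only results we quote are Popa's intertwining and conjugacy criteria, recalled in Section \ref{sec.prelim}. As in \cite{PV2}, the actions are not explicit. Deprez \cite{De} has given explicit factors and equivalence relations with the fundamental groups in $\Scentr$, using cocycle superrigid actions of other groups. For recent results on trace scaling flows, see \cite{CN}.

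\section{Preliminaries}\label{sec.prelim}

Measure spaces are standard, and freeness of an action means essential freeness. The full group of a countable measure preserving equivalence relation $\cR$ is denoted by $[\cR]$, and $\Out(\cR)=\Aut(\cR)/[\cR]$. If the measure $m$ is finite, $[\cR]$ is separable for the metric $m(\{\al\neq\beta\})$.

Let $\cR$ and $N$ be the orbit relation and the crossed product of a free ergodic action preserving an infinite non-atomic measure on $\Omega$. Any two subsets of the same finite measure are related by an element of $[\cR]$. If $W\subset\Omega$ has measure one and $p=1_W$, then $N\cong pNp\ovt\B(\ell^2(\N))$ and
\begin{equation}\label{eq.fund}
\cF(\cR|_W)=\module(\Out(\cR))\;,\qquad \cF(pNp)=\module(\Out(N))\;.
\end{equation}
Here $\module$ is the factor by which the measure or the trace is multiplied. By \cite{FM}, the automorphisms of $N$ that preserve $\rL^\infty(\Omega)$ induce precisely the elements of $\Aut(\cR)$, and the inner ones among them induce precisely the elements of $[\cR]$.

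\subsection*{Free products and amenable relations}

Let $\cQ,\cS$ be countable Borel equivalence relations on the same space, generating the relation $\cQ\vee\cS$. A \emph{reduced path} is a sequence $x_0,\ldots,x_k$, $k\geq1$, whose consecutive points are distinct and alternately $\cQ$-equivalent and $\cS$-equivalent, in either order. If almost no point starts a closed reduced path, the relations are \emph{freely independent} and we write $\cQ*\cS$ for $\cQ\vee\cS$ (\cite{G1}). This operation is associative. Two free actions have freely independent orbit relations exactly when the resulting action of the free product is free.

We use the theorems of Dye, Ornstein--Weiss and Connes--Feldman--Weiss (\cite{Dy,OW,CFW}) in the following form. Restrict the orbit relation of a measure preserving action of a countable amenable group to a set of measure one. If almost all classes of the restriction are infinite, it is the orbit relation of a free p.m.p.\ action of any prescribed countably infinite amenable group. Ergodicity is not required.

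\subsection*{Intertwining of subalgebras}

Let $C,D$ be unital von Neumann subalgebras of a separable II$_1$ factor $M$, and let $\cG\subset\cU(C)$ be any group generating $C$. By \cite[Theorem 2.1 and Corollary 2.3]{P2}, Popa's relation $C\prec_M D$ fails if and only if there is a sequence $v_k\in\cG$ with
$$\|E_D(av_kb)\|_2\to0\quad\text{for all}\;\;a,b\in M\;.$$
Suppose that $A,B\subset M$ are Cartan subalgebras and that $B_0\subset B$ satisfies $B_0'\cap M=B$. If $B_0\prec_M A$, then $A$ and $B$ are unitarily conjugate. Indeed, taking relative commutants gives $A\prec_M B$ (\cite[Lemma 3.5]{Va}), and \cite[Theorem A.1]{P1} applies.

\subsection*{Three involutions of the torus}

From now on, $X$ is the $2$-torus, written as
$$X=\{t\in(\R/\Z)^3\mid t_1+t_2+t_3=0\}\;,$$
and $\mu$ is its Haar measure. Define a group automorphism of order two by $s_3(t)=(t_1,-t_2,t_2-t_1)$, and define $s_1,s_2$ by permuting the indices cyclically. Let $V$ be the neighborhood of $0$ on which all three coordinates have a representative in $(-1/3,1/3)$. These representatives add up to $0$.

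The next lemma is a version of the usual proof of the relative property (T) for $\Z^2\subset\Z^2\rtimes\operatorname{SL}(2,\Z)$; compare \cite{Bu,I1}. The norm of a signed measure is its total variation.

\begin{lemma}\label{lemma.torus}
The $s_i$ define a free action of $\Z/2\Z*\Z/2\Z*\Z/2\Z$ on $(X,\mu)$. Every Borel probability measure $\nu$ on $X$ satisfies
\begin{equation}\label{eq.torus}
\nu(X\setminus\{0\})\leq4\,\nu(X\setminus V)+\frac12\sum_{i=1}^3\|(s_i)_*\nu-\nu\|\;.
\end{equation}
\end{lemma}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$, consider the cones $C_i^\pm=\{\pm t_jt_k>0\}$ in the real plane $t_1+t_2+t_3=0$. We have $s_iC_i^-=C_i^+\subset C_j^-$. So a non-empty reduced word maps $C_j^+$ into $C_j^-$ if $s_j$ is neither its first nor its last letter. Its fixed points in $X$ therefore form a proper closed subgroup, which is null.

On $X$, put $\sigma_i(t)=\sgn\bigl(\sin(2\pi t_j)\sin(2\pi t_k)\bigr)$. Since $\sigma_i\circ s_i=-\sigma_i$, we have $|\int\sigma_i\,d\nu|\leq\frac12\|(s_i)_*\nu-\nu\|$. The sum $\sigma=\sigma_1+\sigma_2+\sigma_3$ vanishes at $0$ and is everywhere at most $3$. It equals $-1$ on $V\setminus\{0\}$, where the signs of the coordinates are $(+,+,-)$, $(-,-,+)$ or $(+,-,0)$, up to order. Thus $1_{X\setminus\{0\}}\leq4\cdot1_{X\setminus V}-\sigma$. Integrating gives \eqref{eq.torus}.
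\end{proof}

\section{Actions for which $\Out(\cR)$ is a prescribed centralizer}\label{sec.relation}

In this section and the next, $\Gamma$ is a countably infinite group and $\Lambda\actson(Y,\eta)$ is a free ergodic action of a countable group, preserving an infinite non-atomic measure. Fix $Z\subset Y$ with $\eta(Z)=1$ and put
$$P=\Gamma^{*\infty}\;,\qquad H=P*\Lambda\;,\qquad W=X\times Z\;,\qquad m=\mu\times\eta\;.$$
We let $P$ act trivially on $Y$. An action of $H$ on $X$ then gives a diagonal action on $X\times Y$. The following theorem is proved at the end of the section, after three lemmas.

\begin{theorem}\label{thm.relation}
There is a free p.m.p.\ action $H\actson(X,\mu)$ with the following properties.
\begin{enumerate}
\item The action $P\actson X$ is ergodic and its full group contains $s_1,s_2,s_3$.
\item For $\cR=\cR(H\actson X\times Y)$, the map $\Delta\mapsto\id\times\Delta$ induces an isomorphism of $\Centr_\Lambda(Y)$ onto $\Out(\cR)$.
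\end{enumerate}
\end{theorem}

Note that (1) makes $\cR$ ergodic, and that the map in (2) preserves modules.

In the first lemma, $(X,\mu)$ may be any non-atomic probability space. Identify it with the boundary $\{0,1\}^\N$ of the rooted binary tree, with the uniform measure. The compact automorphism group $K$ of the tree acts on $X$, preserving $\mu$. Let $T\in K$ be Haar distributed, and write $\cS_T=(T\times T)(\cS)$ for a relation $\cS$ on $X$.

\begin{lemma}\label{lemma.random}
Let $\cQ,\cS$ be countable Borel equivalence relations on $X$ and fix $x,x'\in X$.
\begin{enumerate}
\item Almost surely, no reduced path for $\cQ,\cS_T$ that contains an $\cS_T$-step leads from $x$ to $x'$.
\item Assume that $(x,x')\notin\cQ$. Let $g$ be a p.m.p.\ Borel automorphism of $X$ whose fixed point set is null, and let $h:X\to X$ be a Borel map all of whose fibers are null. Almost surely, $h(TgT^{-1}x')$ is not $(\cQ\vee\cS_T)$-equivalent to $x$.
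\end{enumerate}
\end{lemma}

\begin{proof}
We reveal $T$ by querying values of $T$ or $T^{-1}$ one at a time, each query being a Borel function of the earlier answers. Suppose that the pairs $(u,Tu)$, $u\in F$, have been revealed. Conditionally on this information, $T$ is Haar distributed on a coset of the pointwise stabilizer $K_F$ of the finite set $F$. Call a query $Tu$ with $u\notin F$, or $T^{-1}v$ with $v\notin TF$, \emph{new}. For $u\notin F$, the orbit $K_Fu$ is a cylinder set: it consists of the rays through the first vertex of $u$ that lies on no ray of $F$. Hence $Tu$ is conditionally uniform on a cylinder set. The same holds for new queries of $T^{-1}$. So:
\begin{equation}\label{eq.new}
\parbox{0.8\textwidth}{\it The answer to a new query almost surely avoids any null set that is determined by the earlier answers.}
\end{equation}

Write $\cQ$ and $\cS$ as countable unions of graphs of Borel maps $X\to X$ (\cite{FM}). Fix $k\geq0$, maps $q_0,\ldots,q_k$ from the first family and maps $r_1,\ldots,r_k$ from the second. Starting from $a_1=q_0x$, compute for $i=1,\ldots,k$
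$$b_i=T^{-1}a_i\;,\qquad b_i'=r_ib_i\;,\qquad a_i'=Tb_i'\;,\qquad a_{i+1}=q_ia_i'\;.$$
Abandon the computation if $b_i'=b_i$, or if $i<k$ and $a_{i+1}=a_i'$. The endpoint of any reduced path from $x$ with exactly $k$ steps in $\cS_T$ is the point $a_{k+1}$ of a completed computation. There are countably many choices of $k$ and of the maps, so it suffices to treat one of them.

We claim that almost surely, as long as the computation runs, all queries are new, $b_i$ avoids the $\cS$-classes of $b_1,\ldots,b_{i-1}$, and $a_i'$ avoids the $\cQ$-classes of $x',a_1,\ldots,a_i$. The first query is new. If $T^{-1}a_i$ is new, \eqref{eq.new} gives the assertion on $b_i$. As $b_i'$ is another point in the $\cS$-class of $b_i$, the query $Tb_i'$ is new, and \eqref{eq.new} gives the assertion on $a_i'$. If $i<k$, then $a_{i+1}$ is another point in the $\cQ$-class of $a_i'$, so $T^{-1}a_{i+1}$ is new. This proves the claim. For $k\geq1$ it gives $a_{k+1}\neq x'$, which is (1).

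Under the assumptions of (2), $x'$ also differs from $a_1$, and thus from all the $a_i$ and $a_i'$. After a completed computation, the query $b=T^{-1}x'$ is therefore new. By \eqref{eq.new}, almost surely $gb$ differs from $b$ and from all the $b_i,b_i'$. So the query $Tgb$ is new as well, and its answer almost surely avoids the null set $h^{-1}(a_{k+1})$.
\end{proof}

Take $x'=x$ in (1) and apply Fubini's theorem. It follows that $\cQ$ and $\cS_T$ are freely independent for almost every $T$. The existence of one such $T$ is the general position theorem of \cite{To,IPP}. We use it in the next lemma, which is a variant of Gaboriau's replacement trick \cite{G2}.

\begin{lemma}\label{lemma.start}
The group $\Gamma*\Gamma*\Gamma$ has a free ergodic p.m.p.\ action on $X$ whose full group contains $s_1,s_2,s_3$.
\end{lemma}

\begin{proof}
Consider a free p.m.p.\ action $\Gamma_0*\langle s\rangle\actson X$ with $s$ of order two, and let $\cQ_0*\cQ_s$ be its orbit relation. We show that, keeping freeness, $\langle s\rangle$ can be replaced by an ergodic action of $\Gamma$ whose full group contains $s$. The lemma follows by doing this three times to the action in Lemma \ref{lemma.torus}.

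Write $X=U\sqcup sU$ up to a null set, and take any free ergodic p.m.p.\ action $\Gamma\actson X$. Its full group contains an involution exchanging a set with its complement. After conjugating the action, we may assume that this involution is $s$. Then $\cR(\Gamma\actson X)=\cQ_s*\cS$, where $\cS$ equals $\cR(\Gamma\actson X)|_U$ on $U$ and is trivial outside $U$.

Lemma \ref{lemma.random}, applied on $U$, gives a measure preserving automorphism $T$ of $U$ such that $\cS_T$ is freely independent from $(\cQ_0*\cQ_s)|_U$, hence from $\cQ_0*\cQ_s$. Extend $T$ to $X$ so that it commutes with $s$. The action of $\Gamma$ conjugated by $T$ has orbit relation $\cQ_s*\cS_T$. By associativity, this relation is freely independent from $\cQ_0$.
\end{proof}

Put $\eps=1/30$. Given a countable p.m.p.\ equivalence relation $\cS$ on $(W,m)$, call a Borel map $f:W\to X$ \emph{$\cS$-admissible} if
\begin{itemize}
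\item for almost every $y\in Z$, all fibers of $f(\,\cdot\,,y)$ are null;
\item there are $\al_1,\al_2,\al_3\in[\cS]$ with $m(\{f\circ\al_i\neq s_i\circ f\})<\eps$ for $i=1,2,3$.
\end{itemize}
The last lemma is a separability argument in the tradition of \cite{Co,GP}.

\begin{lemma}\label{lemma.countable}
There is a countable set $\cD$ of $\cS$-admissible maps such that every $\cS$-admissible map agrees with a member of $\cD$ on a set of measure greater than $1/2$.
\end{lemma}

\begin{proof}
The tuples $(f,\al_1,\al_2,\al_3)$ as above form a separable metric space, when we use convergence in measure for $f$. Choose a countable dense subset and let $\cD$ consist of its first entries. Given any tuple, take $(f',\al_1',\al_2',\al_3')$ in this subset with
$$m(\{f-f'\notin V\})<\eps\qquad\text{and}\qquad m(\{\al_i\neq\al_i'\})<\eps\;.$$
Put $d=f-f'$ and $\nu=d_*m$. Since $s_i$ is additive, $d\circ\al_i$ and $s_i\circ d$ agree outside a set of measure less than $3\eps$. Their distributions are $\nu$ and $(s_i)_*\nu$, so $\|(s_i)_*\nu-\nu\|\leq6\eps$. By \eqref{eq.torus}, $m(\{f\neq f'\})\leq13\eps<1/2$.
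\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.relation}]
{\bf Construction.} Write $H=\bigcup_nH_n$, where $H_0=\Gamma*\Gamma*\Gamma*\Lambda$ and $H_{n+1}=H_n*\Gamma$. Fix a free p.m.p.\ action $\Gamma\actson X$ and an element $g\in\Gamma\setminus\{e\}$. Let $g_n\in H_{n+1}$ be the copy of $g$ in the last free factor.

Combine the action in Lemma \ref{lemma.start} with a random conjugate of a free p.m.p.\ action of $\Lambda$. This gives a free action $H_0\actson X$ and ensures property (1). We extend it inductively to free actions $H_n\actson X$. Once $H_n$ acts, put $\cR_n=\cR(H_n\actson X\times Y)$ and let $\cD_n$ be given by Lemma \ref{lemma.countable} for $\cR_n|_W$. We require that for all $k<n$, all $f\in\cD_k$ and almost all $(x,y)\in W$,
\begin{equation}\label{eq.induction}
f(x,y)\notin H_k\cdot x\quad\Longrightarrow\quad f(g_k\cdot x,y)\notin H_n\cdot f(x,y)\;.
\end{equation}

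Suppose that this holds for $n$. Let the new copy of $\Gamma$ act by the conjugate of the fixed action under a random $T\in K$. We apply Lemma \ref{lemma.random} with $\cQ=\cR(H_n\actson X)$ and $\cS=\cR(\Gamma\actson X)$. Almost surely, $H_{n+1}$ acts freely. Moreover, for $k\leq n$, $f\in\cD_k$ and almost every $(x,y)$, the implication \eqref{eq.induction} almost surely holds with $H_{n+1}$ in its conclusion:
\begin{itemize}
\item for $k<n$, use the induction hypothesis and part (1) of the lemma, with the points $f(x,y)$ and $f(g_k\cdot x,y)$;
\item for $k=n$, use part (2), with the points $f(x,y)$ and $x$ and the map $h=f(\,\cdot\,,y)$.
\end{itemize}
These are countably many conditions, all Borel in $(T,x,y)$. By Fubini's theorem, almost every $T$ completes the induction step. In the limit we obtain a free action $H\actson X$ for which \eqref{eq.induction} holds with $H$ in place of $H_n$.

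\medskip\noindent
{\bf Automorphisms preserve the orbit of the first coordinate.} Let $\Theta\in\Aut(\cR)$ and let $f:X\times Y\to X$ be its first coordinate. We claim that
\begin{equation}\label{eq.first}
f(x,y)\in H\cdot x\quad\text{almost everywhere.}
\end{equation}
Composing $\Theta$ with an element of $[\cR]$ does not affect the claim. So we may assume that $\Theta(W)=X\times Z'$ for some $Z'\subset Y$.

We first check that $f|_W$ is $\cR_n|_W$-admissible for large $n$. As $s_i\times\id$ lies in $[\cR]$, the formula $\al_i=\Theta^{-1}\circ(s_i\times\id)\circ\Theta$ defines an involution in $[\cR|_W]$, and $f\circ\al_i=s_i\circ f$. Replace $\al_i$ by the identity on the $\al_i$-invariant set $\{z\mid(z,\al_i(z))\notin\cR_n\}$. The result lies in $[\cR_n|_W]$, and this set has measure less than $\eps$ for large $n$. Next, since $\Theta$ is injective and $H\actson X$ is free, $f$ is injective on almost every orbit. Thus, for almost every $y$, the map $f(\,\cdot\,,y)$ is injective on almost every $P$-orbit in $X$. Each of its fibers then has infinitely many essentially disjoint translates, and so is null.

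Take such an $n$ and $f'\in\cD_n$ that agrees with $f$ on more than half of $W$. Since $g_n$ preserves $(W,m)$, there is a non-null set of points $z=(x,y)\in W$ such that $f$ and $f'$ agree at both $z$ and $g_n\cdot z$. Almost all of them satisfy $f'(g_n\cdot z)\in H\cdot f'(z)$, because $\Theta$ preserves $\cR$. By the construction, almost all of them then satisfy $f(z)=f'(z)\in H_n\cdot x$. So the $H$-invariant set $\{(x,y)\mid f(x,y)\in H\cdot x\}$ is non-null, and ergodicity gives \eqref{eq.first}.

\medskip\noindent
{\bf Conclusion.} By \eqref{eq.first} and freeness on $X$, the orbit of $\Theta(x,y)$ contains exactly one point of the form $(x,\psi(x,y))$. By uniqueness, the measurable map $\psi:X\times Y\to Y$ is $H$-equivariant. As $P$ acts ergodically on $X$ and trivially on $Y$, we get $\psi(x,y)=\Delta_\Theta(y)$ for a $\Lambda$-equivariant map $\Delta_\Theta:Y\to Y$. It is characterized by
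$$\Theta(x,y)\in H\cdot(x,\Delta_\Theta(y))\quad\text{almost everywhere.}$$
This formula shows that preimages of null sets under $\Delta_\Theta$ are null, and then that $\Delta_{\Theta\Theta'}=\Delta_\Theta\Delta_{\Theta'}$. In particular, $\Delta_\Theta$ has the inverse $\Delta_{\Theta^{-1}}$. So $\Theta\mapsto\Delta_\Theta$ is a morphism $\Aut(\cR)\to\Centr_\Lambda(Y)$. Its kernel is $[\cR]$ and it sends $\id\times\Delta$ to $\Delta$.
\end{proof}

\section{Factors for which automorphisms preserve the Cartan subalgebra}\label{sec.factor}

Fix the action given by Theorem \ref{thm.relation} and put $N=\rL^\infty(X\times Y)\rtimes H$. Part (1) below and its proof are from \cite[Section 3]{PV2}; we include the details.

\begin{theorem}\label{thm.factor}
Assume that $\Lambda$ is amenable, and let $\Sigma$ be a countably infinite amenable group.
\begin{enumerate}
\item $\cR|_W$ is the orbit relation of a free ergodic p.m.p.\ action of $G=\Gamma^{*\infty}*\Sigma$.
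\item There is a surjective, module preserving morphism $\Out(N)\to\Centr_\Lambda(Y)$.
\end{enumerate}
\end{theorem}

We deduce (2) from the following proposition.

\begin{proposition}\label{prop.cartan}
Let $G=G_0*G_1*\cdots$ be an infinite free product of non-trivial countable groups, and let $M=A\rtimes G$ come from a free ergodic p.m.p.\ action. Let $B\subset M$ be a Cartan subalgebra and $\pi:\rL^\infty(X)\to B$ a unital normal embedding, with image $B_0$. Assume that $B_0'\cap M=B$ and that there are unitaries $w_1,w_2,w_3\in M$ with $w_i\pi(F)w_i^*=\pi(F\circ s_i)$ for all $F$. Then $B$ is unitarily conjugate to $A$.
\end{proposition}

\begin{proof}
Put $G^{(n)}=G_0*\cdots*G_n$ and $M_n=A\rtimes G^{(n)}$, with conditional expectation $E_n$ and Jones projection $e_n$. The group $\cU(M)$ acts by conjugation on $\rL^2(\langle M,e_n\rangle,\Tr)$, where $e_n$ is a unit vector. For each $u\in\cU(M)$,
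$$\langle ue_nu^*,e_n\rangle=\|E_n(u)\|_2^2\to1\;.$$
Let $\nu_n$ be the spectral measure of $e_n$ for the representation $\chi\mapsto\Ad\pi(\chi)$ of the character group $\widehat X$. It is the probability measure on $X$ with $\int\chi\,d\nu_n=\|E_n(\pi(\chi))\|_2^2$. So $\nu_n\to\delta_0$ weakly, and $\nu_n(X\setminus V)\to0$. The spectral measure of $w_ie_nw_i^*$ is $(s_i)_*\nu_n$, whence
$$\|(s_i)_*\nu_n-\nu_n\|\leq2\|w_ie_nw_i^*-e_n\|_{2,\Tr}\to0\;.$$
By \eqref{eq.torus}, $\nu_n(\{0\})\to1$. Thus $\|E_n(\pi(\chi))\|_2\to1$ uniformly in $\chi$. Fix $n$ such that $E=E_n$ satisfies
\begin{equation}\label{eq.close}
\|v-E(v)\|_2\leq1/4\quad\text{for all}\;\;v\in\pi(\widehat X)\;.
\end{equation}

It suffices to prove that $B_0\prec_MA$. Otherwise, there are $v_k\in\pi(\widehat X)$ all of whose Fourier coefficients over $A$ tend to $0$ in $\|\cdot\|_2$. The same is then true for $x_k=E(v_k)$. If $g,h\in G\setminus G^{(n)}$, at most one $\gamma\in G^{(n)}$ satisfies $g\gamma h\in G^{(n)}$, because free factors are malnormal. Hence $\|E(u_gx_ku_h)\|_2\to0$. Approximating first $b$ and then $c$ by finite Fourier sums, we get $\|E(bx_kc)\|_2\to0$ for all $b,c\in M$ with $E(b)=E(c)=0$.

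For $w\in\cU(M)$ and $b=w-E(w)$, we have
$$E(wx_kw^*)=E(w)x_kE(w)^*+E(bx_kb^*)\;.$$
Together with \eqref{eq.close}, this yields
\begin{equation}\label{eq.loss}
\|E(w)\|_2\geq\limsup_k\|E(wv_kw^*)\|_2-1/4\;.
\end{equation}
We use this twice. If $w\in\cU(B)$, then $wv_kw^*=v_k$ and $\|E(v_k)\|_2\geq3/4$, so $\|E(w)\|_2\geq1/2$. If $w$ normalizes $B$, then $wv_kw^*\in\cU(B)$, so $\|E(w)\|_2\geq1/4$. The normalizer of $B$ generates $M$, and therefore $M\prec_MM_n$. This is impossible: for any choice of $g_j\in G_j\setminus\{e\}$, we have $\|E(au_{g_j}b)\|_2\to0$ for all $a,b\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.factor}]
(1) Since $\Lambda\actson Y$ is ergodic and $\eta$ is non-atomic, almost every $\Lambda$-orbit meets $Z$ in an infinite set. So $\cR(\Lambda\actson X\times Y)|_W$ is the orbit relation of a free action of $\Sigma$.

Partition $Y$ into sets $Z_0=Z,Z_1,\ldots$ of measure one. By ergodicity, there are measurable maps $\lambda_j:Z\to\Lambda$, with $\lambda_0=e$, such that $y\mapsto\lambda_j(y)\cdot y$ is an isomorphism $Z\to Z_j$. Then $\phi_j(x,y)=\lambda_j(y)\cdot(x,y)$ is an isomorphism $W\to X\times Z_j$. Let the $j$-th copy of $P$ in $P^{*\infty}*\Sigma\cong G$ act on $W$ as $\phi_j^{-1}P\phi_j$.

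The $G$-orbits are contained in $\cR$-classes. Conversely, the retraction $X\times Y\to W$ given by $\phi_j^{-1}$ on $X\times Z_j$ maps every $P$-orbit and every $\Lambda$-orbit into a $G$-orbit. So $G$ generates $\cR|_W$.

To check freeness, apply a reduced word that does not lie in $\Sigma$ to a point $z\in W$, writing its letters from the copies of $P$ as $\phi_j^{-1}g\phi_j$. Between two successive elements of $P$ stands a map $\phi_k\sigma\phi_j^{-1}$, where $\sigma\in\Sigma$ and either $j\neq k$ or $\sigma\neq e$. Such a map moves almost every point, and does so within its $\Lambda$-orbit. The word therefore acts on almost every $z$ as a non-trivial element of $P*\Lambda$, and does not fix $z$.

(2) Put $D=\rL^\infty(X\times Y)$ and $p=1_W$. By (1), $M=pNp$ equals $Dp\rtimes G$. Let $\theta\in\Aut(N)$. After composing with an inner automorphism, we have $\theta(q)=p$ for a projection $q=1_{X\times Z'}$ of the appropriate trace. Put
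$$B=\theta(Dq)\qquad\text{and}\qquad\pi(F)=\theta((F\otimes1)q)\;.$$
Freeness of $H\actson X$ gives $(\rL^\infty(X)\otimes1)'\cap N=D$, so the image of $\pi$ has relative commutant $B$ in $M$. The elements $s_i\times\id$ of $[\cR]$ preserve $X\times Z'$ and provide the unitaries $w_i$. By Proposition \ref{prop.cartan}, we may thus assume that $\theta(Dq)=Dp$.

Choose partial isometries $a_j,b_j$ normalizing $D$, with $a_j^*a_j=q$, $b_j^*b_j=p$ and $\sum_ja_ja_j^*=\sum_jb_jb_j^*=1$. The unitary $u=\sum_jb_j\theta(a_j)^*$ satisfies $u\theta(D)u^*=D$. So every class in $\Out(N)$ has a representative preserving $D$. As recalled in Section \ref{sec.prelim}, restriction to $D$ then defines a surjective, module preserving morphism $\Out(N)\to\Out(\cR)$. We conclude by Theorem \ref{thm.relation}.
\end{proof}

\section{A centralizer for which the module does not split}\label{sec.example}

One more ingredient is needed for Theorem \ref{thm.main}. It is classical that the left translation action of a dense subgroup of a locally compact group commutes only with right translations. We apply this observation to a restricted infinite product.

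\begin{proposition}\label{prop.example}
There is a free ergodic action $\Lambda\actson(Y,\eta)$ of a countable solvable group, preserving an infinite non-atomic measure, such that $\module(\Centr_\Lambda(Y))=\R_+$ and every group morphism $\R_+\to\Centr_\Lambda(Y)$ is trivial.
\end{proposition}

\begin{proof}
Let $k_p$ be the field with $p$ elements. Consider the locally compact group
$$L=\bigl(k_2((t))\rtimes\Z\bigr)\times\bigl(k_3((t))\rtimes\Z\bigr)\;,$$
where the generator of $\Z$ acts on Laurent series as multiplication by $t$. Laurent polynomials give a countable dense solvable subgroup $\Lambda_0\subset L$. Right translations multiply a left Haar measure by the numbers $2^a3^b$, $a,b\in\Z$, which are dense in $\R_+$. So we can choose $l_1,l_2,\ldots\in L$ whose right translations multiply it by numbers $r_n<1$ with $r_n\to1$ and $\prod_nr_n=0$.

Let $C\subset L$ be a compact neighborhood of $e$ and put $U_n=\bigcup_{j\geq0}Cl_n^j$. Then $U_nl_n\subset U_n$, and $U_n$ has finite non-zero measure. Let $\eta_n$ be the left Haar measure with $\eta_n(U_n)=1$. Define
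$$Y=\bigcup_{k\geq0}Y_k\subset L^\N\;,\qquad\text{where}\quad Y_k=L^k\times\prod_{n>k}U_n\;,$$
and let $\eta$ be the measure on $Y$ that equals the product of the $\eta_n$ on every $Y_k$. The group $\Lambda=\bigoplus_n\Lambda_0$ acts on $Y$ by left translation, freely and preserving $\eta$. By density of $\Lambda_0$, a bounded invariant function does not depend on the first $k$ coordinates, for any $k$. It is constant on $Y_0$ by Kolmogorov's zero-one law, and then on every $Y_k$. So the action is ergodic.

Let $0<r<1$. The numbers $-\log r_n$ tend to $0$ and have infinite sum, so $r=\prod_{n\in I}r_n$ for some set of indices $I$. Put $c_n=l_n$ for $n\in I$ and $c_n=e$ otherwise. Right multiplication by $c=(c_n)$ maps $Y$ injectively into itself and commutes with $\Lambda$. It multiplies the measure of every box $D_1\times\cdots\times D_k\times\prod_{n>k}U_n$ by $r$, and hence that of every Borel set. Its image is non-null and $\Lambda$-invariant, so conull. We have found an element of $\Centr_\Lambda(Y)$ with module $r$.

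Finally, for $\Delta\in\Centr_\Lambda(Y)$, the map $y\mapsto\Delta(y)^{-1}y\in L^\N$ is $\Lambda$-invariant, hence essentially constant. This constant defines an injective group morphism $\Centr_\Lambda(Y)\to L^\N$. Now $L$ has a normal subgroup of exponent $6$ with quotient $\Z^2$. As $\R_+$ is divisible, every morphism from $\R_+$ to $L$, and so to $L^\N$, is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Replacing $\Gamma$ by $\Gamma*\Gamma$ does not change $G$ and makes $\Gamma$ infinite. Let $\cF=\module(\Centr_\Lambda(Y))$ belong to $\Scentr$. We may take $\eta$ infinite and non-atomic: in the other cases $\cF=\{1\}$, and this group also arises from the translation action $\Q\actson\R$.

Theorems \ref{thm.relation} and \ref{thm.factor} provide a free ergodic p.m.p.\ action $G\actson W$, with orbit relation $\cR|_W$ and crossed product $M=pNp$. By the same theorems and \eqref{eq.fund}, both have fundamental group $\cF$. This proves (1).

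For (2), take $\Lambda\actson Y$ from Proposition \ref{prop.example}, so that $\cF(M)=\R_+$. Any group morphism $\R_+\to\Out(N)$ becomes trivial after composition with the module preserving morphism $\Out(N)\to\Centr_\Lambda(Y)$. Its image therefore consists of classes of module $1$. In particular, $\R_+$ has no trace scaling action on $N\cong M\ovt\B(\ell^2(\N))$.
\end{proof}

\end{document}
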